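\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bg}{\widetilde{\gamma}}
\numberwithin{equation}{section}

\title[Exact rates of convergence]{The exact rates of convergence of orbits in semigroups of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functions are rates of convergence of orbits of continuous semigroups of holomorphic self-maps of the unit disk. For backward orbits in the closure of a petal, the description is exact up to a factor $1+o(1)$. It is given by complete Bernstein functions for parabolic petals and by log-concave functions for hyperbolic petals. For arbitrary backward orbits, and for forward orbits of non-elliptic semigroups, the rates are characterized up to multiplicative constants by two convexity conditions.
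\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{semigroup in} $\D$ is a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of the unit disk with $\phi_0=\mathrm{id}_\D$ and $\phi_{t+s}=\phi_t\circ\phi_s$, which depends continuously on $t$. Our general reference is \cite{BCDM}. Leaving aside the elliptic groups, all the \textit{forward orbits} $\gamma_z(t)=\phi_t(z)$ tend to one point $\tau\in\overline{\D}$, the \textit{Denjoy-Wolff point}. The semigroup is \textit{elliptic} if $\tau\in\D$, and \textit{non-elliptic} otherwise. A point $z\in\bigcap_{t\ge0}\phi_t(\D)$ with $z\neq\tau$ also has a \textit{backward orbit} $\bg_z(t)=\phi_t^{-1}(z)$, $t\ge0$, which tends to a boundary fixed point $\sigma\in\partial\D$. By the \textit{rate} of an orbit we mean the function
\[
\rho(t)=|\gamma_z(t)-\tau|\qquad\text{or}\qquad\rho(t)=|\bg_z(t)-\sigma|.
\]

Bounds for forward rates were obtained, among other places, in \cite{Betsakos,BCD}, and the semigroups with the slowest forward rate were characterized in \cite{CZ}. For regular backward orbits that tend to a repelling fixed point of spectral value $\nu<0$, it is shown in \cite[Proposition 4.20]{BCDMG} that $t^{-1}\log\rho(t)\to\nu$. The finer behavior of $e^{-\nu t}\rho(t)$ is related to the conformality of the petal in \cite{GKR}. The hyperbolic length of orbits is studied in \cite{KZ}.

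Our starting point is the work of Betsakos, Cruz-Zamorano and Zarvalis \cite{BCZ}. Their main result, \cite[Theorem 2.1]{BCZ}, states that a regular backward orbit of a non-elliptic semigroup satisfies
\begin{equation}\label{eq:known}
\frac{c}{t}\le\rho(t)\le\frac{C}{\sqrt t}\qquad\text{or}\qquad ce^{\nu t}\le\rho(t)\le C_\epsilon e^{(\nu+\epsilon)t},
\end{equation}
according as its petal is parabolic or hyperbolic. For positive hyperbolic step, $C/\sqrt t$ improves to $C/t$. For non-regular orbits they prove upper bounds.

Two questions are left by \eqref{eq:known}: what is the rate of a given orbit, and which functions between the bounds occur? We answer both. For the orbits in \eqref{eq:known}, and for the non-regular orbits on the boundary of a petal, we find an asymptotic formula for $\rho$ and show that every function allowed by the formula is attained. For the remaining backward orbits, and for forward orbits of non-elliptic semigroups, we do the same up to multiplicative constants.

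\section{Statement of Main Results}

Let $(\phi_t)$ be non-elliptic. Its \textit{Koenigs function} is a univalent map $h:\D\to\C$ with $h\circ\phi_t=h+t$, and $\Omega=h(\D)$ is its \textit{Koenigs domain}. The semigroup is \textit{hyperbolic} if $\Omega$ lies in a horizontal strip. It is \textit{parabolic of positive hyperbolic step} if $\Omega$ lies in a horizontal half-plane but in no such strip; in this case we normalize $h$ so that $\Omega$ lies in the upper half-plane $\H$ or in $-\H$. Otherwise it is \textit{parabolic of zero hyperbolic step}. The \textit{spectral value} $\lambda\ge0$ is defined by the angular derivative $\phi_t'(\tau)=e^{-\lambda t}$. At a boundary fixed point $\sigma\ne\tau$ we write $\phi_t'(\sigma)=e^{-\nu t}$ with $\nu\in[-\infty,0)$. The point $\sigma$ is \textit{repelling} if $\nu$ is finite, and \textit{super-repelling} otherwise.

We use the following facts from \cite[Chapter 13]{BCDM}. The \textit{petals} are the components of the interior of $\bigcap_t\phi_t(\D)$, and a backward orbit is \textit{regular} exactly when it lies in a petal. A \textit{parabolic} petal is mapped by $h$ onto a half-plane, and the backward orbits in its closure tend to $\tau$. The \textit{hyperbolic} petals are the preimages of the maximal horizontal strips in $\Omega$. If such a strip has width $\pi/|\nu|$, the backward orbits in the closure of the petal tend to a repelling fixed point of spectral value $\nu$.

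We write $f_1\sim f_2$ ($f_1$ is \textit{asymptotic} to $f_2$) if $f_1/f_2\to1$. We write $f_1\asymp f_2$ ($f_1$ is \textit{comparable} to $f_2$) if $f_1/f_2$ eventually stays between two positive constants. A \textit{complete Bernstein function} (see \cite{SSV}) is a function $g\not\equiv0$ of the form
\begin{equation}\label{eq:cbf}
g(\zeta)=\beta\zeta+\int_{[0,\infty)}\frac{\zeta}{\zeta+s}\,d\kappa(s),\qquad \zeta\in\C\setminus(-\infty,0],
\end{equation}
where $\beta\ge0$ and $\kappa$ is a positive measure with $\int d\kappa(s)/(1+s)<\infty$. Finally, given a backward orbit $\bg_z$, let $\theta(s)\in(0,+\infty]$ be the length of the largest open vertical segment in $\Omega$ through $h(z)-s$. The function $\theta$ is non-increasing.

\begin{theorem}[\textbf{Non-elliptic semigroups, petals, exact asymptotics}]\label{thm:petals}
Let $\bg_z$ be a backward orbit, regular or not, of a non-elliptic semigroup. Let $\sigma$ be its limit and $\rho$ its rate.
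\begin{enumerate}
\item[\textup{(a)}] If $\sigma=\tau$, there is a complete Bernstein function $g$ such that
\begin{equation}\label{eq:par}
\int_0^{1/\rho(t)}g(y)\,dy\sim t,\qquad t\to+\infty.
\end{equation}
Conversely, for every complete Bernstein function $g$, relation \eqref{eq:par} holds for a regular backward orbit in a parabolic petal of some semigroup of zero hyperbolic step. For positive hyperbolic step, $g$ can be taken constant, and all positive constants occur.
\item[\textup{(b)}] If $\sigma$ is repelling with spectral value $\nu$, then $\theta(s)\to\pi/|\nu|$ and there is $c\in(0,+\infty)$ such that
\begin{equation}\label{eq:hyp}
\rho(t)\sim c\exp\left(-\pi\int_0^t\frac{ds}{\theta(s)}\right),\qquad t\to+\infty.
\end{equation}
In particular, $\rho$ is asymptotic to a log-concave function $f$ with $t^{-1}\log f(t)\to\nu$. Conversely, every such $f$ is asymptotic to the rate of a regular backward orbit, and also to the rate of a non-regular one, tending to a repelling fixed point of spectral value $\nu$.
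\end{enumerate}
\end{theorem}

The integral in \eqref{eq:hyp} is the one in the classical strip estimates of Ahlfors and Warschawski; see \cite{Warschawski} and \cite[Chapters IV and V]{GM}. No regularity of $\partial\Omega$ is assumed here, and the orbit may be tangential.

\begin{corollary}\label{cor:limits}
In case \textup{(a)} of Theorem \ref{thm:petals}, the following limits exist:
\begin{align*}
\lim_{t\to+\infty}t\rho(t)&=\lim_{x\to1^-}(1-x)^2|h'(x\tau)|\in(0,+\infty],\\
\lim_{t\to+\infty}t\rho(t)^2&=\tfrac12\lim_{x\to1^-}(1-x)^3|h'(x\tau)|\le|h'(0)|.
\end{align*}
For positive hyperbolic step, the first limit is at most $2|\Im h(0)|$. Both upper bounds are attained. In case \textup{(b)}, $e^{-\nu t}\rho(t)$ has a limit in $(0,+\infty]$, which is finite if and only if $\theta(s)-\pi/|\nu|$ is integrable near $+\infty$.
\end{corollary}

Thus the lower bounds in \eqref{eq:known} extend to non-regular orbits on the boundary of a petal. Moreover, as $t\to+\infty$, the constants $4\sqrt2\pi(|h'(0)|^{1/2}+|h(z)|^{1/2})$ and $8\max\{|h(0)|,|h(z)|\}$ of \cite[Theorem 2.1(a),(b)]{BCZ} are replaced by the optimal ones, $|h'(0)|^{1/2}$ and $2|\Im h(0)|$. The analogous limits for forward orbits are studied in \cite{CZ}. For regular orbits, the last assertion of the corollary is a form of the conformality criteria of \cite{GKR}.

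We turn to arbitrary orbits. A \textit{profile} is a positive $C^1$ function $f$ on a half-line $[t_0,+\infty)$ with $f'<0$ and $f(t)\to0$.

\begin{theorem}[\textbf{Non-elliptic semigroups, all backward orbits}]\label{thm:backward}
A positive function is comparable to the rate of a backward orbit of some non-elliptic semigroup, tending
\begin{enumerate}
\item[\textup{(a)}] to the Denjoy-Wolff point, if and only if it is comparable to a profile $f$ with $1/f$ concave and $1/f^2$ convex;
\item[\textup{(b)}] to another boundary fixed point, if and only if it is comparable to a profile $f$ with $\log f$ concave and $f^2$ convex.
\end{enumerate}
In \textup{(b)}, the spectral value of the fixed point is $\lim_{t\to+\infty}t^{-1}\log f(t)\in[-\infty,0)$.
\end{theorem}

\begin{theorem}[\textbf{Non-elliptic semigroups, forward orbits}]\label{thm:forward}
A positive function is comparable to the rate of a forward orbit of
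\begin{enumerate}
\item[\textup{(a)}] some non-elliptic semigroup, if and only if it is comparable to a profile $f$ with $\log f$ and $1/f^2$ convex;
\item[\textup{(b)}] some parabolic semigroup of positive hyperbolic step, if and only if it is comparable to a profile $f$ with $\log f$ and $1/f$ convex and $t^{-1}\log f(t)\to0$.
\end{enumerate}
In \textup{(a)}, $t^{-1}\log f(t)\to-\lambda$. If this limit is $0$, the semigroup can be chosen of zero hyperbolic step.
\end{theorem}

For forward orbits and for super-repelling fixed points we obtain comparability only, and not asymptotic equality. The profile of a given orbit is found by travelling along a hyperbolic geodesic.

\begin{theorem}[\textbf{Non-elliptic semigroups, orbits and geodesics}]\label{thm:geodesic}
There is an absolute constant $C$ such that the following hold for every non-elliptic semigroup and all $t\ge0$.
\begin{enumerate}
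\item[\textup{(a)}] Let $\eta:[0,+\infty)\to\D$ be the geodesic ray from $z\in\D$ to $\tau$, parametrized so that $|(h\circ\eta)'|=1$. Put $q=(1+|z|)/(1-|z|)$. Then
\[
\frac{1}{Cq^2}\le\frac{|\gamma_z(t)-\tau|}{|\eta(t)-\tau|}\le Cq^2.
\]
The same holds for $\bg_z$, if it exists and tends to $\tau$.
\item[\textup{(b)}] Suppose that $\bg_z$ tends to $\sigma\ne\tau$. The geodesic from $\tau$ to $\sigma$ has a parametrization $\eta:\R\to\D$ with $|(h\circ\eta)'|=1$ and $\Re h(\eta(s))+s\to\Re h(z)$ as $s\to+\infty$, and
\[
\frac1C\,\frac{|\eta(t)-\sigma|}{|\eta(t)-\tau|}\le\frac{|\bg_z(t)-\sigma|}{|\bg_z(t)-\tau|}\le C\,\frac{|\eta(t)-\sigma|}{|\eta(t)-\tau|}.
\]
\end{enumerate}
\end{theorem}

In particular, a backward orbit that returns to $\tau$ has a rate comparable to that of the forward orbits. Geodesics and orbits were compared in \cite{BCDGZ} by means of quasi-geodesics, and Theorem \ref{thm:geodesic} is also related to the Gehring-Hayman inequality \cite{GH}. Those comparisons lose a multiplicative constant in the length. For exponential rates such a loss changes the exponent, and Theorem \ref{thm:geodesic} avoids it.

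\begin{theorem}[\textbf{Elliptic semigroups, backward orbits}]\label{thm:elliptic}
A positive function is comparable to the rate of a backward orbit of some elliptic semigroup if and only if it satisfies the condition of Theorem \ref{thm:backward}\textup{(b)}. It is asymptotic to the rate of such an orbit tending to a repelling fixed point of spectral value $\nu$ if and only if it is asymptotic to a log-concave function $f$ with $t^{-1}\log f(t)\to\nu$.
\end{theorem}

Section 3 contains the tools. Forward orbits are treated in Section 4, backward orbits in Section 5, and elliptic semigroups in Section 6.

\section{Auxiliary Information}

\subsection{Semigroups in the Half-plane}
Let $\C_0=\{w:\Re w>0\}$. A \textit{Koenigs map} is a non-constant holomorphic function $H$ on $\C_0$ with $\Re H'\ge0$. Such a map is univalent. Let $S:\D\to\C_0$ be any M\"obius map with $S(\tau)=\infty$. By the Berkson-Porta formula \cite[Theorem 10.1.10]{BCDM}, the Koenigs maps are exactly the functions $H=h\circ S^{-1}$, where $h$ is the Koenigs function of a non-elliptic semigroup with Denjoy-Wolff point $\tau$. In $\C_0$ the orbits solve $w'=1/H'(w)$. Hence $\Re w$ is non-decreasing along them, $\Re H$ increases with unit speed, and all forward orbits tend to $\infty$.

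Every holomorphic $H$ with $\Re H'\ge0$ has a unique Herglotz representation
\begin{equation}\label{eq:herglotz}
H'(w)=aw+ib+\int_\R\left(\frac1{w-iv}-\frac{iv}{1+v^2}\right)d\mu(v),
\end{equation}
where $a\ge0$, $b\in\R$, $\mu\ge0$ and $a+\int d\mu(v)/(1+v^2)=\Re H'(1)$. We have $H'(r)/r\to a$ as $r\to+\infty$, and $rH'(r)\to\mu(\{0\})$ as $r\to0^+$. Spectral values are, up to sign, angular derivatives of the generator $1/H'$; see \cite[Corollary 10.1.12 and Section 12.2]{BCDM}. Therefore, with $M(r)=r|H'(r)|$,
\begin{equation}\label{eq:spectral}
\lambda=\frac1{M(+\infty)},\qquad \nu=-\frac1{M(0^+)}=-\frac1{\mu(\{0\})},
\end{equation}
the second formula holding when $0$ is a boundary fixed point. By Koebe's theorem,
\begin{equation}\label{eq:koebe}
\operatorname{dist}(H(r),\partial\Omega)\ge M(r)/2,\qquad r>0.
\end{equation}

\subsection{Length Along the Geodesic}
For a Koenigs map $H$ and $r>0$ we define
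\[
L(r)=\Re H(r)+\int_0^r\big(|H'(s)|-\Re H'(s)\big)\,ds.
\]
Thus $L'=|H'|$ and $M(r)=rL'(r)$.

\begin{lemma}\label{lem:ML}
The function $M(r)$ is non-decreasing and $M(r)/r^2$ is non-increasing. Moreover $|H'|-\Re H'\le M'$ on $(0,+\infty)$. In particular, $L$ is finite and $0\le L-\Re H\le M$.
\end{lemma}

\begin{proof}
The Schwarz-Pick lemma, applied to $H'$, gives $r|H''(r)|\le\Re H'(r)$. Hence
\[
|H'(r)|-\Re H'(r)\le M'(r)\le|H'(r)|+\Re H'(r)\le 2M(r)/r,
\]
and all the assertions follow.
\end{proof}

The next two observations apply to any $C^1$ function $L$ with $M(r)=rL'(r)>0$. First, if $M$ is non-decreasing, then
\begin{equation}\label{eq:shift}
L(r)+cM(r)\le L(e^cr),\qquad c\ge0.
\end{equation}
Second, the inverse $R=L^{-1}$ satisfies $(\log R)'=1/M(R)$ and $(R^p)'=pR^p/M(R)$. Consequently, for $p>0$,
\begin{equation}\label{eq:dictionary}
\begin{aligned}
\log R\text{ is concave}&\iff M\text{ is non-decreasing},\\
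R^p\text{ is convex}&\iff M(r)/r^p\text{ is non-increasing}.
\end{aligned}
\end{equation}

\subsection{Semicircles}
Write $\Gamma_s=\{w\in\C_0:|w|=s\}$. The next two lemmas are arguments of the classical length-area type.

\begin{lemma}\label{lem:short}
There is an absolute constant $K$ with the following property. If $\Re H'\ge0$ in $\C_0$, $r>0$ and $0<\epsilon\le1$, then for some $s\in(r,(1+\epsilon)r)$ the curve $H(\Gamma_s)$ has length at most $Kr|H'(r)|/\epsilon$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. The kernel in \eqref{eq:herglotz} equals $k(w,v)/(1+v^2)$, where $k(w,v)=(1-ivw)/(w-iv)$. Let $U=\{w\in\C_0:1<|w|<2\}$. On $U$ we have $|k|\le9/2$ if $|v|\ge4$, and $|k|\le9/|w-iv|$ if $|v|\le4$. So the area integral of $|k(\cdot,v)|$ over $U$ is bounded uniformly in $v$. Since $b=\Im H'(1)$, it follows that
\[
\int_1^2\operatorname{length}H(\Gamma_s)\,ds=\iint_U|H'(x+iy)|\,dx\,dy\le K|H'(1)|.
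\]
Averaging over $s\in(1,1+\epsilon)$ completes the proof.
\end{proof}

For a Koenigs map $H$, call $s$ \textit{good} if $H(\Gamma_s)$ has length at most $KM(s)$. Every interval $(r,2r)$ contains a good $s$. By Lemma \ref{lem:ML}, for good $s$,
\begin{equation}\label{eq:good}
L(s)-(K+1)M(s)\le\Re H\le L(s)+KM(s)\quad\text{on }\Gamma_s.
\end{equation}

\begin{lemma}\label{lem:slow}
There is an absolute constant $c_0>0$ such that, for every $n\in\mathbb N$, an arc of an orbit that meets both $\Gamma_r$ and $\Gamma_{2^nr}$ takes time at least $nc_0M(r)$.
\end{lemma}

\begin{proof}
By splitting the arc and using the monotonicity of $M$, we may assume $n=1$. The image of the arc is a segment whose length $T$ is the time in question. Let $\zeta_0$ be its midpoint, and suppose $T<M(r)/5$. For $r<s<2r$, the curve $H(\Gamma_s)$ meets the segment. It also passes through $H(s)$ and leaves every compact subset of $\Omega$, so its diameter is at least $M(r)/2$ by \eqref{eq:koebe}. Hence it crosses the annulus $\{T/2<|\zeta-\zeta_0|<M(r)/5\}$. The family $\{\Gamma_s:r<s<2r\}$ has extremal length $\pi/\log2$. By conformal invariance and the comparison principle \cite[Chapter IV]{GM},
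\[
\frac{\pi}{\log2}\ge\frac1{2\pi}\log\frac{2M(r)}{5T}.
\]
So we may take $c_0=\frac15\exp(-2\pi^2/\log2)$.
\end{proof}

Fix an integer $n$ with $nc_0\ge K+1$ and $2^n\ge e^K$, and put $A=2^{n+1}$.

\begin{lemma}\label{lem:key}
Let $H$ be a Koenigs map and $w\in\C_0$. Then:
\begin{enumerate}
\item[\textup{(i)}] $\Re H(w)\le L(A|w|)$;
\item[\textup{(ii)}] $\Re H(w)\ge L(|w|/A)$, provided $w$ lies on the forward orbit of a point of modulus at most $|w|/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a good $s\in(|w|,2|w|)$. The forward orbit of $w$ meets $\Gamma_s$. So \eqref{eq:good} and \eqref{eq:shift} give $\Re H(w)\le L(s)+KM(s)\le L(e^Ks)\le L(A|w|)$.

(ii) Take a good $s\in(|w|/A,2|w|/A)$, so that $2^ns<|w|$. Before reaching $w$, the orbit meets $\Gamma_s$ and then $\Gamma_{2^ns}$. By \eqref{eq:good} and Lemma \ref{lem:slow},
\[
\Re H(w)\ge L(s)-(K+1)M(s)+nc_0M(s)\ge L(s)\ge L(|w|/A).\qedhere
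\]
\end{proof}

\subsection{Koenigs Maps with Prescribed Length}
The passage to the least concave majorant is a standard device of interpolation theory; see \cite[Section 5.4]{BL}. We need it together with an integrated bound for the error.

\begin{lemma}\label{lem:concave}
Let $p>0$ and $B\ge1$. Let $N:(0,+\infty)\to(0,+\infty)$ be continuous and non-decreasing, with $N(r)/r^p\le BN(s)/s^p$ for $s\le r$. Then there are $\beta\ge0$ and a positive measure $\kappa$ on $[0,+\infty)$ such that
\[
\widetilde N(r)=\beta r^p+\int\min\{1,(r/s)^p\}\,d\kappa(s)
\]
satisfies $N\le\widetilde N\le(1+B)N$ and
\[
\int_0^r\big(\widetilde N(u)-N(u)\big)\,\frac{du}u\le\frac{\widetilde N(r)}p.
\]
\end{lemma}

\begin{proof}
Taking $r^p$ as the variable, we may assume $p=1$. For all $r,r_0>0$ we have $N(r)\le N(r_0)(1+Br/r_0)$. So the least concave majorant $\widetilde N$ of $N$ exists and obeys the same bound. This gives $\widetilde N\le(1+B)N$ and $\widetilde N(0^+)=N(0^+)$. Being positive and concave, $\widetilde N$ is non-decreasing and has the stated form, with $\beta=\widetilde N'(+\infty)$, $\kappa(\{0\})=\widetilde N(0^+)$ and $d\kappa(s)=-s\,d\widetilde N'(s)$ for $s>0$.

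On each component $(r_1,r_2)$ of $\{\widetilde N>N\}$, the function $\widetilde N$ is affine and $\widetilde N(r_1^+)=N(r_1^+)$. As $N$ is non-decreasing, $\widetilde N(u)-N(u)\le(u-r_1)\widetilde N'(u)$ there. Hence $\widetilde N(u)-N(u)\le u\widetilde N'(u)$ almost everywhere. Dividing by $u$ and integrating gives the last inequality.
\end{proof}

\begin{lemma}\label{lem:model}
Let $p\in\{1,2\}$, and let $L_0:(0,+\infty)\to\R$ be a $C^1$ function. Assume that $M_0(r)=rL_0'(r)$ is positive and non-decreasing, and that $M_0(r)/r^p$ is non-increasing. Then there is a Koenigs map $H$ whose functions $M$ and $L$ satisfy
\[
M_0/2\le M\le2M_0,\qquad L_0(e^{-16}r)\le L(r)\le L_0(e^{16}r).
\]
If $p=1$, then $\Im H$ is bounded below. If $p=2$, then $H$ is real on $(0,+\infty)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:concave} to $N=M_0$ with $B=1$, and set
\[
H'(w)=i\beta+\int\frac{d\kappa(s)}{w-is}\quad(p=1),\qquad
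H'(w)=\beta w+\int\frac{w\,d\kappa(s)}{w^2+s^2}\quad(p=2).
\]
In both cases $\Re H'\ge0$ in $\C_0$. For $w=r>0$, all the terms lie in the closed first quadrant if $p=1$, and are non-negative if $p=2$. It follows that $\widetilde N/2\le M\le\widetilde N$, and so $M_0/2\le M\le2M_0$.

In both cases the contribution of $\kappa$ to $r\Re H'(r)$ is $\int r^2(r^2+s^2)^{-1}d\kappa(s)$. Moreover,
\[
\int_0^x\left|\min\{1,v^p\}-\frac{v^2}{1+v^2}\right|\frac{dv}v\le2\min\{1,x^p\},\qquad x>0.
\]
By Fubini's theorem, $\int_0^r|\widetilde N(u)-u\Re H'(u)|\,du/u\le2\widetilde N(r)$. Together with Lemma \ref{lem:concave}, this gives
\[
\int_0^r|L_0'(u)-\Re H'(u)|\,du\le3\widetilde N(r)\le6M_0(r).
\]
Choose the constant of integration so that $H(1)$ is real and $\Re H(r)-L_0(r)\to0$ as $r\to0^+$. By Lemma \ref{lem:ML}, $|L-L_0|\le6M_0+M\le8M_0\le16M$. Now apply \eqref{eq:shift} to $L$ and to $L_0$.

For $p=2$, $H'$ is real on $(0,+\infty)$, and hence so is $H$. For $p=1$, $\Im H(w)$ differs by a constant from the non-negative function $\beta\Re w+\int(\arg(w-is)+\pi/2)\,d\kappa(s)$. This integral converges because the integrand is $O(1/(1+s))$.
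\end{proof}

\section{Forward Orbits in Non-elliptic Semigroups}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}\textup{(a)} for forward orbits]
Choose $S$ with $S(z)=1$ and normalize $H(1)=0$. Put $\ell(r)=\int_1^r|H'(s)|\,ds=L(r)-L(1)$, so that $S(\eta(t))=\ell^{-1}(t)$. An automorphism of $\D$ taking $z$ to $0$ is $q$-bi-Lipschitz. Hence $|S^{-1}(w)-\tau|$ lies between $q^{-1}$ and $q$ times $2/|w+1|$. Also, $\max\{1,|w|\}\le|w+1|\le2\max\{1,|w|\}$ in $\C_0$. So it suffices to compare $\max\{1,|w|\}$ along the orbit with $\ell^{-1}(t)$, with absolute constants.

Let $w=S(\gamma_z(t))$. Then $H(w)=t$ and $|w|\ge\Re w\ge1$. Since $0\le L(1)\le M(1)$, Lemma \ref{lem:key}(i) and \eqref{eq:shift} give
\[
t\le\ell(A|w|)+M(1)\le\ell(eA|w|).
\]
If $|w|\ge A$, Lemma \ref{lem:key}(ii) gives
\begin{equation}\label{eq:fwd}
t\ge\ell(|w|/A).
\end{equation}
As $\ell^{-1}(t)\ge1$, we obtain $\ell^{-1}(t)/(eA)\le|w|\le A\ell^{-1}(t)$ for all $t\ge0$.
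\end{proof}

The function $(\log L^{-1})'=1/M(L^{-1})$ is bounded near $+\infty$, so a shift of $t$ changes $L^{-1}(t)$ by a bounded factor. Thus the forward orbit of $S^{-1}(1)$ has rate
\begin{equation}\label{eq:fwdrate}
\rho(t)\asymp1/L^{-1}(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
(a) Given an orbit, choose $S$ so that it starts at $S^{-1}(1)$. By Lemma \ref{lem:ML} and \eqref{eq:dictionary}, the profile $f=1/L^{-1}$ has the required properties. By \eqref{eq:spectral}, $t^{-1}\log f(t)\to-1/M(+\infty)=-\lambda$. This limit is the same for all comparable functions.

Conversely, let $f$ be a profile with $\log f$ and $1/f^2$ convex. Let $L_0$ be the inverse of $1/f$, defined on a half-line $[r_0,+\infty)$. Extend it to $(0,r_0)$ so that $M_0=M_0(r_0)$ there. By \eqref{eq:dictionary}, Lemma \ref{lem:model} applies with $p=2$. For the resulting semigroup, \eqref{eq:fwdrate} gives $\rho\asymp1/L_0^{-1}=f$. If $t^{-1}\log f(t)\to0$, then $M_0$ and $M$ are unbounded, so $\Omega$ contains arbitrarily large disks by \eqref{eq:koebe}. Being symmetric about $\R$, it lies in no horizontal half-plane.

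(b) Suppose that $\Omega\subset\pm\H$, and let $V(r)=|\Im H(r)|$. The Schwarz-Pick lemma gives
\begin{equation}\label{eq:V}
r|V'(r)|\le M(r)\le V(r).
\end{equation}
So $V(r)/r$ is non-increasing and $rV(r)$ is non-decreasing. Let $r\ge1$ and take a good $s\in(r,2r)$. The forward orbit of $1$ meets $\Gamma_s$, and $\Im H$ is constant along it. Therefore
\[
V(r)\le2V(s)\le2V(1)+2KM(s)\le BM(r),\qquad B=\frac{2V(1)}{M(1)}+8K.
\]
It follows that $N(r)=M(\max\{1,r\})$ satisfies the hypothesis of Lemma \ref{lem:concave} with $p=1$. Put $\widetilde L(r)=L(1)+\int_1^r\widetilde N(u)\,du/u$. For $r\ge1$,
\[
L(r)\le\widetilde L(r)\le L(r)+(1+B)M(r)\le L(e^{1+B}r).
\]
Hence $\rho\asymp f:=1/\widetilde L^{-1}$. Since $\widetilde N$ is non-decreasing and $\widetilde N(r)/r$ is non-increasing, $\log f$ and $1/f$ are convex by \eqref{eq:dictionary}. Also $t^{-1}\log f(t)\to-\lambda=0$.

For the converse, argue as in (a), using Lemma \ref{lem:model} with $p=1$. Then $\Omega$ lies in a horizontal half-plane. It lies in no horizontal strip, because $M$ is unbounded.
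\end{proof}

\section{Backward Orbits in Non-elliptic Semigroups}

\subsection{Parabolic Petals}
In this subsection $S(\zeta)=(\tau+\zeta)/(\tau-\zeta)$, so that $|S^{-1}(w)-\tau|=2/|w+1|$. For a complete Bernstein function $g$ we write $F(\zeta)=\int_0^\zeta g$. On $(0,+\infty)$, $g$ is non-decreasing and $g(y)/y$ is non-increasing. Therefore
\begin{equation}\label{eq:F}
xF(y)\le F(xy)\le x^2F(y),\qquad x\ge1,\ y>0.
\end{equation}
The class of complete Bernstein functions is preserved by $g(y)\mapsto2g(2y)$ and by the inverse operation. So, in both directions of Theorem \ref{thm:petals}(a), we may replace \eqref{eq:par} by $F(2/\rho(t))\sim t$.

\begin{proof}[Proof of Theorem \ref{thm:petals}\textup{(a)}]
Write $w(t)=S(\bg_z(t))=\xi(t)+iy(t)$. Since $\xi$ is non-increasing and $w\to\infty$, we have $y\to+\infty$ or $y\to-\infty$. Replacing $H(w)$ by $\overline{H(\overline w)}$ if necessary, we assume $y\to+\infty$. Note that $2/\rho\sim|w|\sim y$.

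\textit{Step 1: the measure $\mu$ in \eqref{eq:herglotz} is finite on $[0,+\infty)$.} We have
\[
\int_0^1\left|\frac{v}{x^2+v^2}-\frac v{1+v^2}\right|dx=O\Big(\frac1{1+v^2}\Big)
\]
uniformly in $v$. So $\Im H'$ is integrable on $(0,1)$, and $\Im H$ is bounded on $(0,\xi(0)]$. If $y\ge2\xi$, then
\[
\Im H(w)-\Im H(\xi)=\int_0^y\Re H'(\xi+iu)\,du\ge\int_{[0,y]}\int_0^y\frac{\xi\,du\,d\mu(v)}{\xi^2+(u-v)^2}\ge\frac\pi4\,\mu([0,y]).
\]
As $\Im H(w(t))$ is constant, the claim follows by letting $t\to+\infty$.

\textit{Step 2: a decomposition of $H$.} Put $m=\mu([-1,+\infty))<\infty$, and define $E$ by $E(1)=0$ and $E'(w)=\int_{[-1,\infty)}(w-iv)^{-1}d\mu(v)$. For $v=-s<-1$, the kernel in \eqref{eq:herglotz} equals
\[
\frac1s\cdot\frac{w}{s-iw}-\frac{i}{s(1+s^2)}.
\]
Hence $H'(w)=E'(w)+ig_0(-iw)$, where
\[
g_0(\zeta)=b_0+a\zeta+\int_{(1,\infty)}\frac{\zeta}{\zeta+s}\,\frac{d\mu(-s)}{s},\qquad b_0\in\R.
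\]
Thus $H(w)=E(w)-F_0(-iw)+\text{const}$, with $F_0(\zeta)=\int_0^\zeta g_0$. The function $g_0$ is real and non-decreasing on $[0,+\infty)$, and $|g_0'(\zeta)|\le g_0'(0)<\infty$ for $\Re\zeta\ge0$. In particular $|\Im g_0(y-iu)|\le g_0'(0)|u|$ and $g_0(y)=O(y)$. Since $\xi$ is bounded and $|w|-y=O(1/y)$, we get
\[
\Re F_0(y-i\xi)=F_0(y)+O(1)=F_0(|w|)+O(1).
\]
Recalling that $\Re H(w(t))=\Re h(z)-t$, we arrive at
\begin{equation}\label{eq:time}
t=F_0(|w(t)|)-\Re E(w(t))+O(1).
\end{equation}

\textit{Step 3: the term $E$ is negligible.} We have $\Re E'\ge0$ and $r|E'(r)|\le m$. So $0\le\Re E(s)\le m\log s$ for $s\ge1$. Fix $\epsilon\in(0,1)$. By Lemma \ref{lem:short}, every interval $(r,(1+\epsilon)r)$ contains an $s$ for which $E(\Gamma_s)$ has length at most $Km/\epsilon$. If such an $s$ is large and $w(t)\in\Gamma_s$, then \eqref{eq:time} gives
\begin{equation}\label{eq:cross}
F_0(s)-m\log s-C_\epsilon\le t\le F_0(s)+C_\epsilon,
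\end{equation}
with $C_\epsilon$ independent of $s$ and $t$. There are such crossings with arbitrarily large $t$. So $F_0$ is not bounded above, and hence $g_0(+\infty)\in(0,+\infty]$.

Let $g=g_0-b_0$ if $g_0$ is unbounded, and let $g$ be the constant $g_0(+\infty)$ otherwise. Then $g$ is a complete Bernstein function, $F\sim F_0$, and $\log s=o(F(s))$. Thus the crossing times in \eqref{eq:cross} are $(1+o(1))F(s)$.

Now let $t$ be large and $r=|w(t)|$. Choose radii $s_-\in(r/(1+\epsilon),r)$ and $s_+\in(r,(1+\epsilon)r)$ of the above kind. The curve $w$ meets $\Gamma_{s_-}$ before time $t$ and $\Gamma_{s_+}$ after time $t$. By \eqref{eq:F},
\[
(1+\epsilon)^{-2}-o(1)\le t/F(r)\le(1+\epsilon)^2+o(1).
\]
As $\epsilon$ is arbitrary, $t\sim F(|w(t)|)\sim F(2/\rho(t))$.

We also record that, as $r\to+\infty$,
\begin{equation}\label{eq:glimits}
|H'(r)|\to g(+\infty),\qquad g(r)/r\to a.
\end{equation}
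The second limit is clear. For the first, note that $E'(r)\to0$. If $g_0$ is bounded, then $g_0(-ir)\to g_0(+\infty)$ by dominated convergence. Otherwise $|g(-ir)|\ge g(r)/2\to+\infty$, because all the terms of \eqref{eq:cbf} at $\zeta=-ir$ lie in one quadrant.

If the step is positive, \eqref{eq:V} gives $|H'(r)|\le V(r)/r\le V(1)$ for $r\ge1$. So $g$ is constant, and
\begin{equation}\label{eq:phs}
g\le|\Im h(0)|.
\end{equation}
The groups given by $H(w)=icw$, $c>0$, yield all constants $g=c$, with equality in \eqref{eq:phs}.

\textit{Step 4: the converse.} Let $g$ be as in \eqref{eq:cbf}, and put $g_1(\zeta)=\int_1^\infty\zeta(\zeta+s)^{-1}s^{-2}ds$, so that $g_1(+\infty)=1$. Replace $g$ by $g+g_1$ if $g$ is unbounded, and by $g(+\infty)g_1$ otherwise. This does not change $F$ asymptotically, and now $\int s\,d\kappa(s)=+\infty$.

Set $H(w)=-F(-iw)$. Then $H'(w)=ig(-iw)$ has non-negative real part in $\C_0$, since $\Im g\le0$ in the lower half-plane. Backward orbits solve $w'=i/g(-iw)$. For $\Re\zeta>1$ we have $\Re g(\zeta)\ge g(1)>0$. So on $\{\Im w>1\}$ this vector field is holomorphic and bounded, has positive imaginary part, and is tangent to the imaginary axis. Therefore the trajectories starting in $Q=\{w\in\C_0:\Im w>1\}$ exist for all $t\ge0$ and remain in $Q$. They tend to $\infty$, because $H$ is bounded on bounded subsets of $Q$. As $Q$ is open, they are regular backward orbits in a parabolic petal.

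Along such an orbit, $t=\Re F(y-i\xi)+\text{const}$, with $\xi$ bounded. For $0\le u\le y$ we have $|g(y-iu)|\le\sqrt2\,g(y)\le2\sqrt2\,F(y)/y$. Hence $t\sim F(y)\sim F(2/\rho(t))$.

It remains to check that the step is zero. The function $\Im H'(r)=\int r^2(r^2+s^2)^{-1}d\kappa(s)$ is positive and non-decreasing, so $\Im H(r)\to+\infty$. On the other hand,
\[
\int_{-\infty}^0\Re H'(1+iu)\,du\ge\int\!\!\int_{-\infty}^0\frac{s\,du\,d\kappa(s)}{1+(u+s)^2}\ge\frac\pi2\int s\,d\kappa(s)=+\infty,
\]
so $\Im H(1+iu)\to-\infty$ as $u\to-\infty$. Thus $\Omega$ lies in no horizontal half-plane.
\end{proof}

\subsection{Hyperbolic Petals}
When $\sigma\neq\tau$ we choose $S$ with $S(\sigma)=0$ and $S(\tau)=\infty$. Then $|S(\zeta)|$ is a constant multiple of $|\zeta-\sigma|/|\zeta-\tau|$. We parametrize the complete orbit through $S(z)$ as $w(u)$, $u\in\R$, with $\Re H(w(u))=u$. It runs from $0$ to $\infty$, and $S(\bg_z(t))=w(\Re h(z)-t)$. Both parts of Lemma \ref{lem:key} apply at each of its points. Hence $L$ maps $(0,+\infty)$ onto $\R$, and
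\begin{equation}\label{eq:complete}
L^{-1}(u)/A\le|w(u)|\le AL^{-1}(u),\qquad u\in\R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:petals}\textup{(b)}]
By \eqref{eq:spectral}, $m:=\mu(\{0\})=M(0^+)=1/|\nu|$ is positive. Write $\vartheta(u)=\theta(\Re h(z)-u)$ for the vertical width of $\Omega$ at the point $H(w(u))$.

\textit{Step 1: as $u\to-\infty$,}
\begin{equation}\label{eq:uL}
u=L(|w(u)|)+o(1).
\end{equation}
The function $H_1(w)=H(w)-m\log w$ satisfies $\Re H_1'\ge0$, and $r|H_1'(r)|\to0$ as $r\to0^+$. Fix $\epsilon\in(0,1)$ and let $r=|w(u)|$. Lemma \ref{lem:short} gives $s_-\in(r/(1+\epsilon),r)$ and $s_+\in(r,(1+\epsilon)r)$ such that the curves $H_1(\Gamma_{s_\pm})$ have length $o(1)$. By the definition of $L$, we have $L(s)-\Re H(s)\to0$ as $s\to0^+$. So on $\Gamma_{s_\pm}$,
\[
\Re H=L(s_\pm)+o(1),\qquad\text{while}\qquad|L(s_\pm)-L(r)|\le m\epsilon+o(1).
\]
The orbit meets $\Gamma_{s_-}$ before time $u$ and $\Gamma_{s_+}$ after it. This proves \eqref{eq:uL}.

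\textit{Step 2: the width and the measure $\mu$.} Let $s$ be good. Then $H(\Gamma_s)$ has finite endpoints $p_\pm\in\partial\Omega$, corresponding to $\pm is$. With $w=se^{i\varphi}$, formula \eqref{eq:herglotz} gives
\[
\Im p_+-\Im p_-=\int_{-\pi/2}^{\pi/2}\Re\big(wH'(w)\big)\,d\varphi=\pi\mu((-s,s))+\frac\pi2\mu(\{-s,s\})=:\Theta(s).
\]
Indeed, the terms $aw^2$, $ibw$ and $ivw/(1+v^2)$ contribute nothing, and
\[
\Re\frac{w}{w-iv}=\frac12+\frac{s^2-v^2}{2|w-iv|^2}
\]
has integral $\pi$, $\pi/2$ or $0$ according as $|v|<s$, $|v|=s$ or $|v|>s$. Fubini's theorem applies because the absolute integral of this expression is at most $\pi$, and the kernel in \eqref{eq:herglotz} is $O(v^{-2})$ on $\Gamma_s$ for large $|v|$. The function $\Theta$ is defined for all $s>0$ and is non-decreasing, with $\Theta(0^+)=\pi m$.

The orbit separates $is$ from $-is$ in $\C_0$. So $p_+$ and $p_-$ lie on opposite sides of the line $h(z)+\R\subset\Omega$. Now we use that $\Omega+t\subset\Omega$ for $t\ge0$. If $u\ge\sup_{\Gamma_s}\Re H$, the open vertical segment with endpoints $u+i\Im p_\pm$ lies in $\Omega$, so $\vartheta(u)\ge\Theta(s)$. If $u\le\inf_{\Gamma_s}\Re H$, these two endpoints are not in $\Omega$, so $\vartheta(u)\le\Theta(s)$.

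Put $B=2e^{2(K+1)}$, and choose $r_0$ with $M(Br_0)\le2m$. For $r\le r_0$, take good radii $s\in(r/B,2r/B)$ and $s'\in(Br/2,Br)$. By \eqref{eq:good} and \eqref{eq:shift},
\[
\sup_{\Gamma_s}\Re H\le L(r)\le\inf_{\Gamma_{s'}}\Re H.
\]
Therefore
\begin{equation}\label{eq:sandwich}
\Theta(r/B)\le\vartheta(L(r))\le\Theta(Br),\qquad0<r\le r_0.
\end{equation}
In particular $\vartheta\ge\vartheta(-\infty)=\pi m=\pi/|\nu|$.

\textit{Step 3: the errors are integrable.} We claim that
\begin{equation}\label{eq:integrable}
\int_0^{r_0}\big|\pi M(r)-\vartheta(L(r))\big|\,\frac{dr}r<+\infty.
\end{equation}
We compare $\pi M(r)$, $\pi r\Re H'(r)$, $\Theta(r)$ and $\vartheta(L(r))$ in this order. First, $0\le M(r)-r\Re H'(r)\le rM'(r)$ by Lemma \ref{lem:ML}. Second,
\[
r\Re H'(r)=ar^2+\int\frac{r^2\,d\mu(v)}{r^2+v^2},\qquad
\int_0^{r_0}\left|\frac{r^2}{r^2+v^2}-\mathbf 1_{\{|v|<r\}}\right|\frac{dr}r=O\Big(\frac1{1+v^2}\Big).
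\]
Here the last integral is at most $\log2$ for every $v$, and at most $r_0^2/v^2$ for $|v|>r_0$. Third, by \eqref{eq:sandwich},
\[
\int_0^{r_0}|\Theta(r)-\vartheta(L(r))|\,\frac{dr}r\le\int_0^{r_0}\big(\Theta(Br)-\Theta(r/B)\big)\frac{dr}r\le2\Theta(Br_0)\log B.
\]
This proves \eqref{eq:integrable}. Since $\vartheta\ge\pi m$, it follows that
\[
\pi\int_{L(r)}^{L(r_0)}\frac{du}{\vartheta(u)}-\log\frac{r_0}r=\int_r^{r_0}\frac{\pi M(s)-\vartheta(L(s))}{\vartheta(L(s))}\,\frac{ds}s
\]
has a finite limit as $r\to0^+$. Take $r=|w(u)|$ with $u=\Re h(z)-t$. By \eqref{eq:uL}, and because $\rho(t)$ is asymptotic to a constant multiple of $r$, we obtain \eqref{eq:hyp}. Its right-hand side is log-concave, since $1/\theta$ is non-decreasing.

\textit{Step 4: the converse.} Let $f$ be log-concave with $t^{-1}\log f(t)\to\nu\in(-\infty,0)$. For $t$ at least some large $t_0$, put $\theta_0(t)=\pi/\log(f(t)/f(t+1))$. Extend $\theta_0$ by the constant $\theta_0(t_0)$ to $t<t_0$. Then $\theta_0$ is continuous and non-increasing, with limit $\pi/|\nu|$, and
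\[
\pi\int_0^t\frac{ds}{\theta_0(s)}=\text{const}-\int_t^{t+1}\log f(s)\,ds=-\log f(t)+\text{const}+o(1).
\]
The same asymptotic relation holds for $\theta(t)=\theta_0(t)+e^{-t}$. Let $h$ map $\D$ conformally onto
\[
\Omega=\{x+iy:|y|<\theta(-x)/2\},
\]
and let $\phi_t=h^{-1}(h+t)$. The strip $\{|\Im\zeta|<\pi/(2|\nu|)\}$ is maximal in $\Omega$, and its closure lies in $\Omega$. So the backward orbit of $h^{-1}(0)$ is regular, that of $h^{-1}(i\pi/(2|\nu|))$ is non-regular, and both tend to a repelling fixed point of spectral value $\nu$. Both have width function $\theta$. By \eqref{eq:hyp}, each rate is asymptotic to a constant multiple of $f$. Moving the starting point along the complete orbit replaces $\rho(t)$ by $\rho(t+u)\sim e^{\nu u}\rho(t)$, with $u\in\R$ arbitrary. So the constant can be made equal to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
In case (a) we have $F(2/\rho(t))\sim t$. As $F(y)/y\to g(+\infty)$ and $F(y)/y^2\to a/2$, we obtain $t\rho(t)\to2g(+\infty)$ and $t\rho(t)^2\to2a$. For $r=(1+x)/(1-x)$ we have $|H'(r)|=\frac12(1-x)^2|h'(x\tau)|$. The two formulas now follow from \eqref{eq:glimits} and $H'(r)/r\to a$. Moreover $2a\le2|H'(1)|=|h'(0)|$, with equality for $H(w)=w^2$. The bound for positive step is \eqref{eq:phs}.

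In case (b), $e^{-\nu t}\rho(t)\sim c\exp\int_0^t(|\nu|-\pi/\theta(s))\,ds$. The integrand is non-negative, and for large $s$ it lies between two positive multiples of $\theta(s)-\pi/|\nu|$.
\end{proof}

\begin{remark}
By \eqref{eq:uL}, if $\bg_z$ and $\bg_{z'}$ tend to the same repelling fixed point, then the quotient of their rates tends to $\exp(|\nu|\Re(h(z)-h(z')))$. So the position of the orbit across the petal has no effect on the leading term.
\end{remark}

\subsection{Arbitrary Backward Orbits}

\begin{proof}[End of the proof of Theorem \ref{thm:geodesic}]
For (b), take $\eta(t)=S^{-1}(L^{-1}(\Re h(z)-t))$. It has the stated normalization, because $L'=|H'|$ and $L(r)-\Re H(r)\to0$ as $r\to0^+$. The assertion is then \eqref{eq:complete}.

It remains to prove (a) when $\bg_z$ tends to $\tau$. We use the notation of Section 4. Let $r=\max\{1,|S(\bg_z(t))|\}$. We have to compare $r$ with $\ell^{-1}(t)$. For a good $s>1$, both the backward and the forward orbit of $1$ meet $\Gamma_s$. If they do so at times $t_1$ and $t_2$, then $H(\Gamma_s)$ contains $-t_1$ and $t_2$, so
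\begin{equation}\label{eq:both}
t_1+t_2\le KM(s).
\end{equation}
Take first a good $s\in(r,2r)$. We may choose $t_1>t$, and then $t\le KM(s)\le\ell(e^Ks)\le\ell(Ar)$.

Next suppose that $r\ge A^2$, and take a good $s\in(r/A,2r/A)$. Up to time $t$, the backward orbit meets both $\Gamma_s$ and $\Gamma_{2^ns}$. By Lemma \ref{lem:slow}, \eqref{eq:both} and \eqref{eq:fwd},
\[
t\ge nc_0M(s)\ge KM(s)\ge t_2\ge\ell(s/A)\ge\ell(r/A^2).
\]
Thus $\ell^{-1}(t)/A\le r\le A^2\ell^{-1}(t)$ for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:backward}]
(a) By \eqref{eq:F}, relation \eqref{eq:par} is equivalent to $\rho\sim1/F^{-1}$. The function $F^{-1}$ is concave because $g$ is non-decreasing. Its square is convex by \eqref{eq:dictionary}, because $g(y)/y$ is non-increasing. This proves necessity.

Conversely, let $f$ be a profile as in (a), and let $L_0$ be the inverse of $1/f$, defined on $[r_0,+\infty)$. Then $N(r)=L_0'(\max\{r,r_0\})$ is non-decreasing and $N(r)/r$ is non-increasing. Apply Lemma \ref{lem:concave} with $p=1$, and define $g$ by \eqref{eq:cbf} with the resulting $\beta$ and $\kappa$. Then $\widetilde N/2\le g\le\widetilde N$, so $F\asymp L_0$. By \eqref{eq:F}, $F^{-1}\asymp1/f$. Theorem \ref{thm:petals}(a) now provides the orbit.

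(b) By \eqref{eq:complete}, the rate is comparable to $f(t)=L^{-1}(\Re h(z)-t)$. By Lemma \ref{lem:ML} and \eqref{eq:dictionary}, $\log f$ is concave and $f^2$ is convex. By \eqref{eq:spectral}, $t^{-1}\log f(t)\to-1/M(0^+)=\nu$.

Conversely, let $f$ be a profile as in (b). Define $L_0$ on $(0,r_0]$, $r_0=f(t_0)$, by $L_0(f(t))=-t$. Extend it so that $M_0=M_0(r_0)$ on $[r_0,+\infty)$. By \eqref{eq:dictionary}, Lemma \ref{lem:model} applies with $p=2$. The resulting $H$ is real and increasing on $(0,+\infty)$, so $H=L$ there, and $H(0^+)=-\infty$. Hence $t\mapsto H^{-1}(-t)$ is a backward orbit tending to $0$, and $H^{-1}(-t)\asymp L_0^{-1}(-t)=f(t)$.
\end{proof}

\begin{example}
Orbits that tend to super-repelling fixed points can converge arbitrarily fast \cite{BCZ}. However, their rates are restricted by more than log-concavity. Let $-\log f$ be continuous and have slope $k!$ on $[k,k+1]$. Then $f$ is log-concave. Suppose that it is comparable to a function with convex square. Apply convexity at the points $k-1/(k-1)!<k<k+j/k!$, with $j$ fixed and $k$ large. This gives $1\le C(e^2j/k+e^{-2j})$, with $C$ independent of $j$ and $k$. Letting $k\to\infty$ and then $j\to\infty$, we reach a contradiction. So $f$ is not comparable to the rate of any backward orbit.
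\end{example}

\section{Elliptic Semigroups}

As in \cite[Section 6]{BCZ}, we use the lifting of Gumenyuk \cite[Proposition 2.1]{Gumenyuk}. The generators of the elliptic semigroups with $\tau=0$ that are not groups are the functions $-\zeta p(\zeta)$ with $\Re p>0$ in $\D$ \cite[Theorem 10.1.10]{BCDM}. The map $w\mapsto e^{-w}$ sends the orbits of a Koenigs map with derivative $1/p(e^{-w})$ to the orbits of this semigroup. Since it is conformal near $0$, it preserves the angular derivative of the generator at that point.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Conjugation by an automorphism of $\D$ multiplies a rate by a factor with a positive finite limit. So we may assume $\tau=0$ and $\sigma=1$. The backward orbit lifts to a backward orbit $w(t)\to0$ of a Koenigs map, with the same spectral value, and $\rho(t)=|1-e^{-w(t)}|\sim|w(t)|$. The necessity of both conditions follows from Theorems \ref{thm:backward}(b) and \ref{thm:petals}(b).

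For sufficiency, recall the examples built in the proofs of those two theorems; in the second one, take the regular orbit. Both Koenigs domains are symmetric about $\R$. So we may take $H$ real on $(0,+\infty)$, with $H(0^+)=-\infty$. After multiplying $S$ by a positive constant, the rate is asymptotic to $H^{-1}(u_0-t)$ for some $u_0\in\R$. In \eqref{eq:herglotz} we then have $b=0$, and $\mu$ is symmetric. Also $\mu([-1,1])>0$, since otherwise $H$ would be holomorphic near $0$. Define
\[
H_e'(w)=\frac12\int_{[-1,1]}\coth\frac{w-iv}2\,d\mu(v)=\frac12\int_{[-1,1]}\frac{1+e^{iv}e^{-w}}{1-e^{iv}e^{-w}}\,d\mu(v).
\]
This is of the form $1/p(e^{-w})$ with $\Re p>0$, and it is real on $(0,+\infty)$. The difference $H_e'-H'$ extends to an odd holomorphic function near $0$. So, for a suitable real constant of integration, $H_e(r)=H(r)+O(r^2)$ as $r\to0^+$.

The monotone function $M(r)/r^2$ is unbounded near $0$, because $H(0^+)=-\infty$. Hence $H_e(r)=H(r)+o(M(r))$. For each $\epsilon>0$, Lemma \ref{lem:ML} and \eqref{eq:shift} give
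\[
H(e^{-\epsilon}r)+\epsilon e^{-2\epsilon}M(r)\le H(r)\le H(e^\epsilon r)-\epsilon M(r).
\]
Therefore $H(e^{-\epsilon}r)\le H_e(r)\le H(e^\epsilon r)$ for all small $r$, and so $H_e^{-1}(u)\sim H^{-1}(u)$ as $u\to-\infty$. The curve $t\mapsto\exp(-H_e^{-1}(u_0-t))$ is a backward orbit of the elliptic semigroup generated by $-\zeta p(\zeta)$, and its rate is asymptotic to $H^{-1}(u_0-t)$. The spectral value is unchanged, since $rH_e'(r)$ and $rH'(r)$ have the same limit at $0$.
\end{proof}

\end{document}
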